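\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}

\title[Hyperbolic systems without well-posed boundary conditions]{Strictly hyperbolic systems without well-posed local boundary conditions}
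\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L50; Secondary 35L04, 14H50.}
\keywords{Strictly hyperbolic system, local boundary condition, Kreiss--Lopatinski condition, topological obstruction}

\begin{document}

\begin{abstract}
We ask whether every strictly hyperbolic first-order system on a half-space with noncharacteristic boundary has a well-posed local boundary condition, and we show that the answer is no. In each space dimension $d\ge3$ there is an open set of real constant coefficient systems for which no differential boundary condition, of any order, is well posed in $L^2$ or satisfies the uniform Kreiss--Lopatinski condition. For $d=3$ we give an explicit example of size $7$, the smallest possible. The proof turns well-posedness into a transversality condition at each boundary frequency, and then finds a winding number that obstructs transversality. For $d=2$, a generic system does have a well-posed differential boundary condition, but the order needed can be arbitrarily large.
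\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the existence of local boundary conditions for hyperbolic systems. The Cauchy problem for a strictly hyperbolic system is well posed in $L^2$. On a half-space, Kreiss' theorem tells us whether a \emph{given} boundary condition is strongly well posed, but it does not say that there is any condition which passes the test.

For elliptic systems, it is a classical fact that the corresponding existence problem is obstructed by topology. For hyperbolic systems no such obstruction is apparent: the boundary frequencies form a hemisphere, and every vector bundle over a hemisphere is trivial. We show that there is an obstruction all the same. A differential boundary condition imposes the same constraint at opposite real frequencies. It therefore lives on a quotient of the hemisphere, which need not be contractible.

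\subsection{Overview of previous results.}
Existence is known in two main cases. A symmetrizable system always has maximally dissipative boundary conditions \cite{Fri58,LP60}. This includes all strictly hyperbolic $2\times2$ systems \cite{Str67}, but not all larger ones \cite{Lax58}. For a scalar strictly hyperbolic equation one can prescribe the first normal derivatives, see \cite{Sak82}.

For a general system, Hersh \cite{Her63} determined the number of boundary conditions and a criterion for solvability. Kreiss \cite{Kre70} and Ralston \cite{Ral71} proved that, under strict hyperbolicity, strong well-posedness is equivalent to the uniform Lopatinski condition. Later work has extended this equivalence to larger classes of systems \cite{MZ05,Met17}, and has described what happens when the condition fails \cite{BRSZ02,Ell16}. In particular, zeros of the Lopatinski determinant in the hyperbolic region, a set of frequencies studied in \cite{Cou11}, are known to cause a loss of derivatives.

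In this literature the boundary condition is part of the data. For instance, the general principle of Gu\`es, M\'etivier, Williams and Zumbrun applies to any system that is strongly well posed for at least one constant boundary matrix. This is \cite[Assumption~2.4]{GMWZ07}, and it is verified there for symmetrizable systems. Outside that class, prescribing the incoming characteristic fields may be ill posed \cite{CS03}, but such examples rule out only particular conditions. We know of no earlier result that decides whether a strictly hyperbolic system always has some well-posed local boundary condition.

Our approach comes from the elliptic side, where the topological obstruction goes back to Atiyah and Bott \cite{AB64}. We follow the strategy used by Gro{\ss}e, Uribe and Van Den Bosch \cite{GUV24} for Dirac operators. They show with concentrated test functions that regularity of a local boundary condition forces the transversality of two subspaces \cite[\S4]{GUV24}. They then let the frequency vary and determine, by linear algebra and a Borsuk--Ulam argument, when transversality is impossible \cite[\S6]{GUV24}. We take the same two steps for evolution equations, which are not considered there.

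\subsection{Setting and notation.}
We write $(x,y)\in\R_+\times\R^{d-1}=\R^d_+$ for the space variables and $k=(\xi,\eta)$ for the dual variables. Consider
\begin{equation}\label{eq:L}
L=\partial_t+A_0\partial_x+\sum_{j=1}^{d-1}A_j\partial_{y_j},\qquad A(k)=\xi A_0+\sum_{j=1}^{d-1}\eta_jA_j,
\end{equation}
with constant real $n\times n$ matrices $A_j$. By a \emph{strictly hyperbolic system} we always mean that $A(k)$ has $n$ distinct real eigenvalues for all $k\in\R^d\setminus\{0\}$, and that the boundary is noncharacteristic, $\det A_0\neq0$. These are open conditions on the $A_j$. We let $p$ be the number of positive eigenvalues of $A_0$.

A \emph{local boundary condition} is a matrix $B(\tau,\eta)$ of complex polynomials with $n$ columns. It stands for the equation
\begin{equation}\label{eq:BC}
B(-\ii\partial_t,-\ii\partial_y)\,U|_{x=0}=0 .
\end{equation}
The number of rows and the degree, which we call the \emph{order} of $B$, are arbitrary. As usual, normal derivatives are understood to have been eliminated by means of the equation.

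Let $L^2_\gamma=e^{\gamma t}L^2(\R\times\R^d_+)$, with norm $\norm{\cdot}_\gamma$. If $U$ and $LU$ belong to $L^2_\gamma$, then $U$ has a trace in a Sobolev space of negative order, so \eqref{eq:BC} makes sense.

\begin{definition}\label{def:wp}
The boundary condition $B$ is \emph{well posed} for $L$ if there are $\gamma_0,C_0>0$ with the following property. For all $\gamma\ge\gamma_0$ and $f\in L^2_\gamma$, there is a unique $U\in L^2_\gamma$ satisfying $LU=f$ and \eqref{eq:BC}, and
\[
\gamma\norm{U}_\gamma\le C_0\norm{f}_\gamma .
\]
\end{definition}

No estimate for the trace is required. Thus this notion is weaker than strong well-posedness, and it includes the energy-conserving boundary conditions of symmetric systems.

The set of boundary frequencies is
\[
\Xi=\{\zeta=(\tau,\eta)\in\C\times\R^{d-1}\ |\ \Im\tau<0\}.
\]
Under the Fourier--Laplace transform in $(t,y)$, the operator $L$ becomes
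\[
L_\zeta=A_0\bigl(\partial_x-\ii G(\zeta)\bigr),\qquad G(\zeta)=-A_0^{-1}\Bigl(\tau+\sum_{j\ge1}\eta_jA_j\Bigr).
\]
The eigenvalues of $G(\zeta)$ are the roots $\xi$ of $F(\tau,\xi,\eta)=\det(\tau+A(\xi,\eta))$. For $\zeta\in\Xi$ none of them is real. Since $G(-\ii,0)=\ii A_0^{-1}$, exactly $p$ of them have $\Im\xi>0$. We denote the corresponding spectral projection by $\Pi(\zeta)$ and its range, the \emph{stable subspace}, by $E(\zeta)$. The solutions of $L_\zeta\phi=0$ in $L^2(\R_+)$ are the functions $e^{\ii xG(\zeta)}v$ with $v\in E(\zeta)$.

We say that $B$ satisfies the \emph{uniform Kreiss--Lopatinski condition} (\textsc{ukl}) if it has $p$ rows, each homogeneous of some degree, and if there is $c>0$ such that
\[
|B(\zeta)v|\ge c|v|\qquad\text{for all }\zeta\in\Xi\text{ with }|\zeta|=1\text{ and all }v\in E(\zeta).
\]
By Kreiss' theorem such a $B$ is well posed; see \cite[\S4]{MZ05} for boundary matrices that depend on the frequency.

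\subsection{Main results.}
Our first result answers the existence question in the negative.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there are $n$ and a nonempty open set of strictly hyperbolic $n\times n$ systems for which no local boundary condition is well posed, and none satisfies \textsc{ukl}. For $d=3$ one can take $n=7$, and the open set contains
\[
L=\partial_t-\delta\,\partial_x-\calA(\partial_x,\partial_{y_1},\partial_{y_2}),
\]
where $\delta=1/100$, $\kappa=\delta^2/4$, $\sigma=\delta^2/8$ and
\begin{equation}\label{eq:matrix}
\calA(\xi,\eta_1,\eta_2)=\begin{pmatrix}
0&-\eta_1&0&\xi&-\eta_2&2\eta_1&2\eta_2\\
-\eta_1/2&0&0&\eta_2/2&\kappa\xi&-\eta_2&\eta_1\\
0&0&0&-\sigma\eta_1&\sigma\eta_2&\sigma\xi&0\\
\xi&0&-\eta_1&0&0&0&0\\
0&\xi&\eta_2&0&0&0&0\\
\eta_1&-\eta_2&\xi&0&0&0&0\\
\eta_2&\eta_1&0&0&0&0&0
\end{pmatrix}.
\end{equation}
\end{theorem}

The size $7$ cannot be lowered. By the theorems of Lax \cite{Lax82} and of Friedland, Robbin and Sylvester \cite{FRS84}, a real strictly hyperbolic system with $d\ge3$ has $n\equiv0,\pm1\pmod 8$, and the case $n=1$ is a transport equation.

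The obstruction is an integer $\iota(\Gamma)$ attached to loops $\Gamma$ in the hyperbolic region (Definition~\ref{def:iota}). In Section~\ref{sec:obstruction} we show that it vanishes if a well-posed local boundary condition exists. In Section~\ref{sec:example} we construct systems for which it is twice an odd number.

Section~\ref{sec:two} deals with $d=2$. There, the systems without a well-posed local boundary condition contain no open set.

\begin{theorem}\label{thm:two}
Let $L$ be strictly hyperbolic with $d=2$, and assume that the curve $\{F=0\}\subset\bbP^2(\C)$ is smooth. Then there is a local boundary condition satisfying \textsc{ukl}. The assumption holds on an open dense set of strictly hyperbolic systems.
\end{theorem}

However, derivatives in the boundary condition may be unavoidable. The case $l=0$ of the next theorem shows that, already for $d=2$, every condition of the classical form $BU|_{x=0}=0$ can be ill posed in the sense of Hadamard.

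\begin{theorem}\label{thm:order}
For every integer $l\ge0$ there is a strictly hyperbolic system with $d=2$, $n=2l+8$ and $p=1$ that has the following property. For each nonzero row $B$ of order at most $l$ there is $c>0$ such that, for all large $\lambda$, the equation $LU=0$ with the boundary condition \eqref{eq:BC} has a solution
\[
U=e^{\ii(\tau t+\xi x+\lambda y)}e,\qquad e\in\C^n\setminus\{0\},\quad\Im\xi>0,\quad\Im\tau\le-c\lambda .
\]
\end{theorem}

Two questions are not treated here. Theorem~\ref{thm:main} does not exclude boundary conditions that are solvable with a loss of derivatives, and Theorem~\ref{thm:two} does not cover singular curves.

\section{Preliminaries on the stable bundle}\label{sec:prelim}

If $p=0$ no boundary condition is needed, and if $p=n$ one can take $B=\mathrm{Id}$. From now on we assume $0<p<n$.

The \emph{hyperbolic region} $\calH$ is the set of $\zeta\in\R^d\setminus\{0\}$ for which $G(\zeta)$ has $n$ distinct real eigenvalues. It is open in $\R^d$ and invariant under $\zeta\mapsto-\zeta$. We put
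\[
X=\Xi\cup\calH .
\]
This set is star-shaped with respect to $(-\ii,0)$, hence contractible. The following facts are standard. We include the proof because everything rests on the last assertion.

\begin{lemma}\label{lem:prelim}
The projection $\Pi$ extends continuously to $X$, and the extension is jointly continuous in $\zeta$ and the coefficients of $L$. Near a point of $\calH$, the eigenvalues $\xi_j(\zeta)$ of $G(\zeta)$ satisfy $|\Im\xi_j|\le C|\Im\tau|$. Moreover,
\begin{equation}\label{eq:even}
\Pi(-\zeta)=\Pi(\zeta)\qquad\text{for all }\zeta\in\calH .
\end{equation}
\end{lemma}

\begin{proof}
Near a point of $\calH$ the eigenvalues are simple. So they and their eigenprojections are analytic in $\zeta$ and in the coefficients, and $\xi_j(\zeta)$ is real for real $\zeta$. For such $\zeta$ we have $(\xi_j,\eta)\neq0$, since $F(\tau,0,0)=\tau^n$. Strict hyperbolicity then gives $\partial_\tau F\neq0$ at $(\tau,\xi_j,\eta)$. Hence $\partial_\tau\xi_j=-\partial_\tau F/\partial_\xi F$ is real and nonzero, and
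\[
\Im\xi_j(\tau,\eta)=\partial_\tau\xi_j(\Re\tau,\eta)\,\Im\tau+O(|\Im\tau|^2).
\]
Thus $\Pi$ is the sum of the eigenprojections with $\partial_\tau\xi_j<0$, which gives the extension. Finally, $G(-\zeta)=-G(\zeta)$. The eigenvalues near the opposite point are therefore the functions $\zeta\mapsto-\xi_j(-\zeta)$, with the same eigenprojections and the same $\tau$-derivatives.
\end{proof}

We continue to write $E(\zeta)$ for the range of $\Pi(\zeta)$ when $\zeta\in\calH$. As $X$ is contractible, there is a continuous map
\begin{equation}\label{eq:r}
r\colon X\to\Lambda^p\C^n\setminus\{0\}\qquad\text{with}\qquad r(\zeta)\in\Lambda^pE(\zeta).
\end{equation}
The winding number of a loop $h$ in $\C\setminus\{0\}$ is denoted by $\wind(h)$.

\section{Well-posed local boundary conditions}\label{sec:obstruction}

\subsection{Pointwise considerations}
The exterior product of $p$ independent linear forms on $\C^n$ is a linear form $b$ on $\Lambda^p\C^n$. Their common kernel is a complement of $E(\zeta)$ if and only if $b\cdot r(\zeta)\neq0$. This suggests the following definition.

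\begin{definition}
A nonzero homogeneous polynomial map $b\colon\C^d\to(\Lambda^p\C^n)^*$ is \emph{transversal} if every point of $X$ has a neighborhood in $X$ on which
\begin{equation}\label{eq:T}
|b(\zeta)\cdot r(\zeta)|\ge c\,|b(\zeta)|
\end{equation}
for some $c>0$.
\end{definition}

By continuity, it is enough to check \eqref{eq:T} at points of $\Xi$ where $b\ne0$. Note that $b$ is allowed to have zeros.

\begin{proposition}\label{prop:pointwise}
If some local boundary condition is well posed or satisfies \textsc{ukl}, then there is a transversal map.
\end{proposition}

\begin{proof}
If $B$ satisfies \textsc{ukl}, we take the exterior product of its rows. Assume now that $B$ is well posed. A hat denotes the Fourier--Laplace transform on the real affine space $\Xi_\gamma=\{\zeta\in\Xi\,|\,\Im\tau=-\gamma\}$, and $\norm{\cdot}$ is the norm of $L^2(\R_+)$.

\medskip
\noindent\textbf{Step 1 -- the number of conditions.}
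Let $\rho$ be the rank of $B$ over the field of rational functions. Let $\tilde b$ be the exterior product of $\rho$ independent rows, with $\tilde b=1$ if $\rho=0$. Where $\tilde b\neq0$, the space $K(\zeta)=\Ker B(\zeta)$ has codimension $\rho$ and depends smoothly on $\zeta$. Fix $\gamma\ge\gamma_0$. The polynomial $\tilde b$ does not vanish identically on $\Xi_\gamma$, so there is an open ball $O\subset\Xi_\gamma$ on which $\tilde b\neq0$ and $\dim(K\cap E)$ is constant.

If $K\cap E\neq\{0\}$ on $O$, choose a nonzero smooth section $v$ of $K\cap E$ with compact support. Then $\hat U=e^{\ii xG(\zeta)}v(\zeta)$ defines a nonzero solution of the homogeneous problem, which contradicts uniqueness.

If $K+E\neq\C^n$ on $O$, then after shrinking $O$ there is a fixed vector $v$ that lies in none of the spaces $K(\zeta)+E(\zeta)$, $\zeta\in O$. Put $\hat U_0=\psi(\zeta)e^{-x}v$ with $0\neq\psi\in C_c^\infty(O)$, and let $U$ be the solution for $f=LU_0$. For almost all $\zeta$ we have $\hat U(0)\in K(\zeta)$ and $\hat U(0)-\psi(\zeta)v\in E(\zeta)$. This is again a contradiction. Hence $K\oplus E=\C^n$ on $O$, and $\rho=p$.

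\medskip
\noindent\textbf{Step 2 -- an estimate at fixed frequency.}
Let $\zeta\in\Xi_\gamma$ with $\gamma\ge\gamma_0$ and $\tilde b(\zeta)\neq0$. We claim that
\begin{equation}\label{eq:ODE}
|\Im\tau|\,\norm{\phi}\le C_0\norm{L_\zeta\phi}
\end{equation}
for all $\phi\in H^1(\R_+)$ with $\phi(0)\in K(\zeta)$. For $\zeta'\in\Xi_\gamma$ near $\zeta$, let $\pi(\zeta')$ be the orthogonal projection onto $K(\zeta')^\perp$. The function $U$ defined by
\[
\hat U(x,\zeta')=\psi(\zeta')\bigl(\phi(x)-e^{-x}\pi(\zeta')\phi(0)\bigr)
\]
satisfies \eqref{eq:BC}, so it is the solution for $f=LU$. Plancherel's theorem gives \eqref{eq:ODE} when $|\psi|^2$ concentrates at $\zeta$.

Let $b$ be the homogeneous part of $\tilde b$ of highest degree $\mu$. Take any $\zeta\in\Xi$ with $b(\zeta)\neq0$. As $\lambda\to+\infty$ we have $\lambda^{-\mu}\tilde b(\lambda\zeta)\to b(\zeta)$. So $K(\lambda\zeta)$ converges to a subspace $K_\infty(\zeta)$ of codimension $p$ with Pl\"ucker coordinates $b(\zeta)$. The inequality \eqref{eq:ODE} is invariant under replacing $(\zeta,\phi(x))$ by $(\lambda\zeta,\phi(\lambda x))$. Passing to the limit, and correcting $\phi$ by a multiple of $e^{-x}$ as above, we obtain \eqref{eq:ODE} for all $\phi\in H^1(\R_+)$ with $\phi(0)\in K_\infty(\zeta)$.

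\medskip
\noindent\textbf{Step 3 -- test functions.}
Fix $\zeta_0\in X$. Let $\zeta\in\Xi$ be near $\zeta_0$ with $b(\zeta)\neq0$, and let $v\in K_\infty(\zeta)$. Put $v_-=\Pi(\zeta)v$ and $v_+=v-v_-$. We show that
\begin{equation}\label{eq:reflection}
|v_-|\le C|v_+|,
\end{equation}
where $C$, like the other constants in this step, does not depend on $\zeta$ or $v$.

If $\zeta_0\in\Xi$, take $\phi=e^{\ii xG(\zeta)}v_-+e^{-x}v_+$. Then $\norm{L_\zeta\phi}\le C|v_+|$ and $\norm\phi\ge c|v_-|-|v_+|$. Since $|\Im\tau|$ is bounded below, \eqref{eq:ODE} gives \eqref{eq:reflection}.

If $\zeta_0\in\calH$, write $v=\sum\alpha_je_j$ in a continuous basis of eigenvectors of $G(\zeta)$, with $e_1,\dots,e_p$ spanning $E(\zeta)$. With $\gamma=-\Im\tau$, take
\[
\phi=\sum_{j\le p}\alpha_je^{\ii\xi_jx}e_j+\sum_{j>p}\alpha_je^{(\ii\Re\xi_j-\gamma)x}e_j .
\]
Then
\[
L_\zeta\phi=A_0\sum_{j>p}\alpha_j(\Im\xi_j-\gamma)e^{(\ii\Re\xi_j-\gamma)x}e_j .
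\]
Since $|\Im\xi_j|\le C\gamma$ by Lemma~\ref{lem:prelim}, we get $\norm{L_\zeta\phi}^2\le C\gamma|v_+|^2$. Since the $e_j$ form a basis, we also get $\norm\phi^2\ge c\gamma^{-1}|v_-|^2$. So \eqref{eq:reflection} again follows from \eqref{eq:ODE}.

\medskip
\noindent\textbf{Step 4 -- conclusion.}
Consider the pairs $(\zeta,K)$, where $\zeta$ lies in a small compact neighborhood of $\zeta_0$ in $X$, and $K$ is a subspace of codimension $p$ on which \eqref{eq:reflection} holds. They form a compact set, and $K\cap E(\zeta)=\{0\}$ for each of them. If $b_K$ denotes Pl\"ucker coordinates of $K$, then $|b_K\cdot r(\zeta)|/|b_K|$ is continuous and positive on this set, so it has a positive minimum. This proves \eqref{eq:T}.
\end{proof}

\subsection{Global considerations}
By \eqref{eq:even} there is a continuous function $\chi\colon\calH\to\C\setminus\{0\}$ such that
\begin{equation}\label{eq:chi}
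r(-\zeta)=\chi(\zeta)\,r(\zeta).
\end{equation}

\begin{definition}\label{def:iota}
For a loop $\Gamma$ in $\calH$ we set $\iota(\Gamma)=\wind(\chi\circ\Gamma)$.
\end{definition}

If $r$ is multiplied by a nowhere vanishing function $h$ on $X$, then $\chi(\zeta)$ is multiplied by $h(-\zeta)/h(\zeta)$. Since $X$ is contractible, $h$ has winding number zero along every loop. So $\iota(\Gamma)$ depends only on $L$ and on the homotopy class of $\Gamma$ in $\calH$.

\begin{lemma}\label{lem:stable}
For a fixed loop $\Gamma$, the number $\iota(\Gamma)$ is defined and constant for all systems near $L$.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be the union of the segments from $(-\ii,0)$ to the points of $\Gamma$ and $-\Gamma$. It is compact and contractible, so any nowhere vanishing section over $Y$ can be used to compute $\iota(\Gamma)$. For a nearby system $L'$, the loops $\pm\Gamma$ stay in the hyperbolic region, and $\Pi'$ is uniformly close to $\Pi$ on $Y$. Thus $r'=(\Lambda^p\Pi')\,r$ is such a section for $L'$. By \eqref{eq:even} for $\Pi'$, it satisfies \eqref{eq:chi} on $\Gamma$ with the same function $\chi$.
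\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $d\ge3$, and let $\Gamma$ be a loop in $\calH$ along which $(\eta_1,\eta_2)\neq0$ and $\eta_j=0$ for $j\ge3$. If $\iota(\Gamma)\neq0$, then no local boundary condition is well posed, and none satisfies \textsc{ukl}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pointwise}, it suffices to show that $\iota(\Gamma)=0$ if there is a transversal map $b$.

\medskip
\noindent\textbf{Step 1 -- removing common factors.}
If we divide $b$ by a scalar polynomial factor, then \eqref{eq:T} persists on a dense set, and hence everywhere. For each $j\ge3$ in turn, we divide $b$ by the largest power of $\eta_j$ that divides it and then set $\eta_j=0$. This reduces us to the frequencies $(\tau,\eta_1,\eta_2)$, that is, to $d=3$. We then divide by the greatest common divisor of the components of $b$. Now $b$ is homogeneous of some degree $\mu$, and its zeros in $\C^3$ lie on finitely many complex lines through the origin. By \eqref{eq:T}, the function
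\[
\Delta(\zeta)=b(\zeta)\cdot r(\zeta)
\]
vanishes on $X$ exactly where $b$ does. After a small homotopy of $\Gamma$ in $\calH\cap\{\eta\neq0\}$, we may assume that $\Delta$ has no zeros on $\Gamma$ or $-\Gamma$.

\medskip
\noindent\textbf{Step 2 -- $\Delta$ has no zeros in $\Xi'=\Xi\cap\{\eta\neq0\}$.}
Suppose that $\Delta$ vanishes at $\zeta^0=(\tau^0,\eta^0)\in\Xi'$. Near $\zeta^0$ we may replace $r(\zeta)$ by $(\Lambda^p\Pi(\zeta))\,r(\zeta^0)$, which makes $\Delta$ holomorphic in $\tau$ without changing its zeros. Each line through the origin meets $\{\eta=\eta^0\}$ at most once, so $\tau^0$ is an isolated zero of $\Delta(\cdot,\eta^0)$. By Rouch\'e's theorem, $\Delta(\cdot,\eta)$ has a zero for every $\eta\in\R^2$ near $\eta^0$. These zeros are zeros of $b$, and they lie on infinitely many lines. This is a contradiction.

\medskip
\noindent\textbf{Step 3 -- comparing $\Gamma$ and $-\Gamma$.}
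Write $\Gamma(\theta)=(\tau(\theta),\eta(\theta))$. By moving $\tau$ along a segment, we deform the loops $\pm\Gamma$ through $\Xi'$ into the loops $(-\ii,\pm\eta(\theta))$. These two are homotopic in $\Xi'$, by a rotation of the $\eta$-plane. Therefore $\Delta$ has the same winding number along $\Gamma$ and along $-\Gamma$. On the other hand, \eqref{eq:chi} and the homogeneity of $b$ give
\[
\Delta(-\zeta)=(-1)^\mu\chi(\zeta)\Delta(\zeta)\qquad\text{on }\Gamma .
\]
Hence $\wind(\chi\circ\Gamma)=0$.
\end{proof}

\begin{remark}
Locality enters Step 3 through the identity $b(-\zeta)=\pm b(\zeta)$, and it cannot be dispensed with. The bundle $E$ extends continuously to the closed hemisphere of frequencies \cite{MZ05}, where it is trivial. So there is always a continuous, non-polynomial boundary symbol that satisfies the inequality in \textsc{ukl}.
\end{remark}

\section{Non-existence of well-posed local boundary conditions for \texorpdfstring{$d\ge3$}{d>=3}}\label{sec:example}

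Our example consists of an ordinary wave coupled to a wave that is very slow in the normal direction and drifts towards the boundary. Near the frequency of the slow wave, the coupling turns the evanescent fast wave into a propagating one. This produces a loop in the hyperbolic region.

Throughout this section $d\ge3$, $\delta=1/100$, $\kappa=\delta^2/4$ and
\[
\omega=\tau-\delta\xi .
\]
We write $|k|^2=\xi^2+|\eta|^2$, also for complex $\xi$, and the dot product is bilinear.

\subsection{Two coupled wave equations}
We start from the second-order symbol
\[
\begin{pmatrix}Q_1&M_1\\M_2&Q_2\end{pmatrix}
=\begin{pmatrix}\omega^2-\xi^2-2|\eta|^2&\omega\eta_1+\xi\eta_2\\[2pt]
\frac12(\omega\eta_1-\xi\eta_2)&\omega^2-\kappa\xi^2-|\eta|^2\end{pmatrix}
\]
and its determinant $P=Q_1Q_2-M_1M_2$.

\begin{lemma}\label{lem:P}
For real $k\neq0$, the quadratic polynomial $P$ in the variable $\omega^2$ has two distinct real roots, both larger than $\kappa|k|^2/2$.
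\end{lemma}

\begin{proof}
With $\alpha=\xi^2+2|\eta|^2$ and $\beta=\kappa\xi^2+|\eta|^2$ we have
\[
P=\omega^4-\bigl(\alpha+\beta+\tfrac12\eta_1^2\bigr)\omega^2+\alpha\beta+\tfrac12\xi^2\eta_2^2 .
\]
The discriminant is at least
\[
(\alpha-\beta)^2-2\xi^2|\eta|^2=(1-\kappa)^2\xi^4-2\kappa\xi^2|\eta|^2+|\eta|^4,
\]
which is positive because $\kappa<1-\kappa$. The sum and the product of the roots are positive, so both roots exceed the product divided by the sum. As $\beta\le\alpha/2$ and $\eta_1^2/2\le\alpha/4$, this quotient is at least $4\beta/7\ge4\kappa|k|^2/7$.
\end{proof}

We now define the loop
\begin{equation}\label{eq:loop}
\Gamma(\theta)=\bigl(\tau(\theta),\cos\theta,\sin\theta,0,\dots,0\bigr),\qquad\tau(\theta)=\bigl(1-\tfrac14\cos2\theta\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:loop}
At every point of $\Gamma$, we have $Q_1<0$ for all real $\xi$, and $P$ has four distinct real roots as a polynomial in $\xi$.
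\end{lemma}

\begin{proof}
On $\Gamma$ we have $|\eta|=1$ and $\tau^2=1+s$ with $s=-\frac14\cos2\theta\in[-\frac14,\frac14]$. By the Cauchy--Schwarz inequality,
\[
\omega^2\le\bigl(\tfrac12\tau^2+\delta^2\bigr)(2+\xi^2)<2+\xi^2,
\]
so $Q_1<0$. Next, write $P=\Phi(\omega^2,\xi)-\kappa\xi^2Q_1$, where
\[
\Phi(z,\xi)=(z-\xi^2-2)(z-1)-\tfrac12z\cos^2\theta+\tfrac12\xi^2\sin^2\theta .
\]
Using $\cos^2\theta=\frac12-2s$ and $\sin^2\theta=\frac12+2s$, we find
\[
\Phi(\tau^2,\xi)=N+\tfrac14\xi^2,\qquad N=2s^2-\tfrac14s-\tfrac14\in\bigl[-\tfrac13,-\tfrac1{16}\bigr].
\]
At $\xi=0$ we have $\omega=\tau$, so $P=N<0$. At $\xi=\pm2$ we have $|\omega^2-\tau^2|\le4\delta\tau+4\delta^2<1/20$. Also $|\partial_z\Phi|=|2z-7-\frac12\cos^2\theta|<7$ for $z$ between $\tau^2$ and $\omega^2$. Hence
\[
P>\Phi(\omega^2,\pm2)>N+1-\tfrac7{20}>0\qquad\text{at }\xi=\pm2 .
\]
Finally, the coefficient of $\xi^4$ in $P$ is $(\delta^2-1)(\delta^2-\kappa)<0$. So $P$ changes sign four times on the real line.
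\end{proof}

\subsection{A first-order system}
Introducing all first derivatives as unknowns would create multiple characteristics. We avoid them by using Hurwitz--Radon matrices, whose relevance for simple spectra is known from \cite{FRS84}.

\begin{lemma}\label{lem:HR}
There are $m\ge4$ and linear maps $c_1,\dots,c_{m-1},a_1,a_2\colon\R^d\to\R^m$ such that $c_i(k)\cdot c_j(k)=\delta_{ij}|k|^2$ and
\[
\bigl(a_i(k)\cdot c_j(k)\bigr)_{i,j=1,2}=\begin{pmatrix}\xi^2+2|\eta|^2&-\xi\eta_2\\[2pt] \frac12\xi\eta_2&\kappa\xi^2+|\eta|^2\end{pmatrix}.
\]
For $d=3$ one can take $m=4$.
\end{lemma}

\begin{proof}
For $d=3$, the identities hold for
\begin{gather*}
c_1=(\xi,0,\eta_1,\eta_2),\qquad c_2=(0,\xi,-\eta_2,\eta_1),\qquad c_3=(-\eta_1,\eta_2,\xi,0),\\
a_1=(\xi,-\eta_2,2\eta_1,2\eta_2),\qquad a_2=(\tfrac12\eta_2,\kappa\xi,-\eta_2,\eta_1).
\end{gather*}
For general $d$, a real Clifford module provides a square matrix $c(k)$, linear in $k$, with $c(k)^\top c(k)=|k|^2\,\mathrm{Id}$. Let $m$ be the size of $c\oplus c$. Take for $c_1$ and $c_2$ the first column of each block, and for $c_3,\dots,c_{m-1}$ all but one of the remaining columns. Then $c_i(k')\cdot c_j(k)=\delta_{ij}\,k'\cdot k$ for $i,j\in\{1,2\}$. Write the required entries as $k\cdot S_{ij}k$ with symmetric matrices $S_{ij}$, and put $a_i(k)=c_1(S_{i1}k)+c_2(S_{i2}k)$.
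\end{proof}

Choose distinct numbers $\sigma_3,\dots,\sigma_{m-1}\in(0,\kappa/2]$. On vectors $(u,v,w_3,\dots,w_{m-1},z)$ with $z\in\C^m$, we define the symbol $\tau+A(k)=\omega-\calA(k)$, of size $n=2m-1$, by the left-hand sides of
\begin{equation}\label{eq:system}
\begin{aligned}
\omega u+\eta_1v-a_1(k)\cdot z&=0,\\
\omega v+\tfrac12\eta_1u-a_2(k)\cdot z&=0,\\
\omega w_j-\sigma_j\,c_j(k)\cdot z&=0,\qquad 3\le j\le m-1,\\
\omega z-u\,c_1(k)-v\,c_2(k)-\textstyle\sum_jw_j\,c_j(k)&=0.
\end{aligned}
\end{equation}
For $d=3$ and $\sigma_3=\kappa/2$, the matrix $\calA$ is \eqref{eq:matrix}.

\begin{proposition}\label{prop:system}
The system $L$ defined by \eqref{eq:system} is strictly hyperbolic with $p=1$, and the loop $\Gamma$ lies in its hyperbolic region.
\end{proposition}

\begin{proof}
For $\omega\neq0$ we eliminate $z$ and multiply the remaining $m-1$ equations by $\omega$. By Lemma~\ref{lem:HR}, they become
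\begin{equation}\label{eq:reduced}
\begin{aligned}
Q_1u+M_1v&=\textstyle\sum_j(a_1\cdot c_j)\,w_j,\\
M_2u+Q_2v&=\textstyle\sum_j(a_2\cdot c_j)\,w_j,\\
R_jw_j&=0,\qquad\text{where }R_j=\omega^2-\sigma_j|k|^2 .
\end{aligned}
\end{equation}
The Schur complement formula therefore gives
\[
F=\omega\,P\prod_{j=3}^{m-1}R_j .
\]
By Lemma~\ref{lem:P}, this polynomial has $n$ distinct real roots $\omega$ for every real $k\neq0$. The eigenvalues of $A_0$ are $-\delta$, $-\delta\pm1$, $-\delta\pm\sqrt\kappa$ and $-\delta\pm\sqrt{\sigma_j}$. All of them are negative except $1-\delta$.

Now fix a point of $\Gamma$ and regard the factors of $F$ as polynomials in $\xi$. The factor $\omega$ has one real root, and $P$ has four by Lemma~\ref{lem:loop}. Each $R_j$ has two, since its leading coefficient $\delta^2-\sigma_j$ is positive and it is negative at $\xi=\tau/\delta$. By Lemma~\ref{lem:P}, two different factors have no common real root. So all $n$ roots are real and distinct.
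\end{proof}

\subsection{The winding number}

\begin{proposition}\label{prop:winding}
For the system \eqref{eq:system} and the loop \eqref{eq:loop}, $\iota(\Gamma)\equiv2\pmod4$.
\end{proposition}

\begin{proof}
Since $p=1$, the section $r(\zeta)$ from \eqref{eq:r} is an eigenvector of $G(\zeta)$. We denote its eigenvalue by $\xi(\zeta)$ and its components by $u,v,w_j,z$.

\medskip
\noindent\textbf{Step 1 -- $u$ has no zeros on $\Xi$.}
Let $\zeta\in\Xi$ and $\xi=\xi(\zeta)$, so that $\Im\tau<0<\Im\xi$. Then $\omega\neq0$. Each of the polynomials $Q_2$ and $R_j$ has the form
\[
(\omega-\nu\xi)(\omega+\nu\xi)-\nu'|\eta|^2\qquad\text{with }0<\nu<\delta,\quad\nu'>0 .
\]
Both factors $\omega\mp\nu\xi=\tau-(\delta\pm\nu)\xi$ have negative imaginary part, so their product does not lie in $[0,\infty)$. Hence $Q_2\ne0$ and $R_j\neq0$. It follows that $\xi$ is a root of $P$, and \eqref{eq:reduced} gives
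\begin{equation}\label{eq:uv}
w_j=0,\qquad Q_1u+M_1v=0,\qquad M_2u+Q_2v=0 .
\end{equation}
If $u=0$, then $v=0$ and then $z=0$, which is impossible.

\medskip
\noindent\textbf{Step 2 -- $v$ has no zeros on $\pm\Gamma$.}
By continuity, $P=0$ and \eqref{eq:uv} also hold on $\Gamma$, where $\xi$ is real. There $\omega\neq0$ by Lemma~\ref{lem:P}, and $Q_1\neq0$ by Lemma~\ref{lem:loop}. If $v=0$, then $u=0$ and then $z=0$, which is impossible. The same holds on $-\Gamma$ by \eqref{eq:even}.

\medskip
\noindent\textbf{Step 3 -- reduction to a single loop.}
For small $\varepsilon>0$, let $\Gamma_\pm=\pm\Gamma-(\ii\varepsilon,0)$. By Step 2, $v$ has the same winding number along $\Gamma_\pm$ as along $\pm\Gamma$. By Step 1 and the convexity of $\Xi$, the winding number of $u$ along $\Gamma_\pm$ is zero. On $\Gamma$ we have $\chi(\zeta)=v(-\zeta)/v(\zeta)$. So with $h=u/v$,
\[
\iota(\Gamma)=\wind(v\circ\Gamma_-)-\wind(v\circ\Gamma_+)=\wind(h\circ\Gamma_+)-\wind(h\circ\Gamma_-).
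\]
The coefficients of $L$ are real, so $G(-\bar\tau,-\eta)=-\overline{G(\tau,\eta)}$ and $E(-\bar\tau,-\eta)=\overline{E(\tau,\eta)}$. The map $(\tau,\eta)\mapsto(-\bar\tau,-\eta)$ sends $\Gamma_+(\theta)$ to $\Gamma_-(\theta)$, and $h$ depends only on the line $E$. Therefore $h\circ\Gamma_-=\overline{h\circ\Gamma_+}$, and
\[
\iota(\Gamma)=2\wind(h\circ\Gamma_+).
\]

\medskip
\noindent\textbf{Step 4 -- parity.}
The polynomial $F$ is even in $\eta$, so its only root in the upper half-plane satisfies $\xi(\tau,-\eta)=\xi(\tau,\eta)$. For small $\varepsilon$ we have $Q_1\neq0$ on $\Gamma_+$, and there $h=-M_1/Q_1$ by \eqref{eq:uv}. Now $M_1$ is odd in $\eta$ and $Q_1$ is even. Since $\tau(\theta+\pi)=\tau(\theta)$, we conclude that
\[
h(\Gamma_+(\theta+\pi))=-h(\Gamma_+(\theta)).
\]
A loop in $\C\setminus\{0\}$ with this symmetry has odd winding number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
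By Propositions~\ref{prop:system} and~\ref{prop:winding}, the system \eqref{eq:system} is strictly hyperbolic and has $\iota(\Gamma)\neq0$. By Lemma~\ref{lem:stable}, the same is true of all nearby systems. Theorem~\ref{thm:obstruction} applies to each of them.
\end{proof}

\begin{remark}
Lower-order terms do not help. By a Neumann series argument for large $\gamma$, adding a bounded matrix potential to $L$ does not change whether a boundary condition is well posed.
\end{remark}

\section{The two-dimensional case}\label{sec:two}

Let $d=2$, and assume that the curve $\calC=\{F=0\}\subset\bbP^2(\C)$ is smooth. Its genus is $g=(n-1)(n-2)/2$. We write $H$ for a line section, so that $(n-3)H$ is a canonical divisor. At each point of $\calC$, the kernel of $\tau+\xi A_0+\eta A_1$ is a line, spanned by an eigenvector $e$ of $G(\tau,\eta)$. Let $\calL$ be the dual of this line bundle. There is an exact sequence
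\begin{equation}\label{eq:resolution}
0\to\calO_{\bbP^2}(-1)^n\to\calO_{\bbP^2}^n\to\calL\to0 .
\end{equation}
Since $H^1(\bbP^2,\calO(j))=0$ for all $j$, every section of $\calL(l)$ has the form $e\mapsto s\cdot e$, where $s$ is a row of homogeneous polynomials of degree $l$ in $(\tau,\xi,\eta)$.

We also use the converse, in the form given by Beauville \cite[Prop.~3.1]{Bea00} over an arbitrary field. If $\calC=\{F=0\}$ is a smooth plane curve of degree $n$, and $\calL$ is a line bundle such that $\calL(-1)$ has degree $g-1$ and no nonzero section, then $\calL$ has a resolution \eqref{eq:resolution} by a matrix of linear forms with determinant $F$. Over $\R$, suppose that $F$ is monic in $\tau$. Transposing this matrix and multiplying it on the left by the inverse of its $\tau$-coefficient, we obtain a real system with characteristic polynomial $F$ and line bundle $\calL$.

\subsection{Existence for generic systems}
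The idea is to find one scalar quantity that detects every decaying mode, and to prescribe its first $p$ normal derivatives, as for a scalar equation.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\overline S\subset\calC$ be the closure of the set of points $[\tau:\xi:\eta]\in\calC$ with $(\tau,\eta)\in\Xi$ and $\Im\xi>0$. The set
\[
V=\{[\tau:\xi:1]\in\calC\ |\ \Im\tau<0,\ \Im\xi<0\}
\]
is open, and it is nonempty because $p<n$. If a point of $V$ has a representative $(\tau,\xi,\eta)$ with $(\tau,\eta)\in\Xi$, then $\eta>0$ and so $\Im\xi<0$. Thus $V\cap\overline S=\emptyset$.

By Jacobi inversion, the classes of effective divisors of degree $g$ supported in $V$ contain a nonempty open subset of $\Pic^g\calC$. In a compact connected abelian group, the $N$-fold sum of a nonempty open set is the whole group when $N$ is large. Hence every divisor class of large degree contains an effective divisor supported in $V$. In particular, for large $l$ there is a section $s=\sum_is_i(\tau,\eta)\xi^i$ of $\calL(l)$ with no zero on $\overline S$.

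Put $\beta(\zeta)=\sum_is_i(\zeta)G(\zeta)^i$, so that $\beta\cdot e=s\cdot e$ for each eigenvector $e$. Let $B$ be the matrix with the homogeneous polynomial rows
\[
\beta,\quad\beta G,\quad\dots,\quad\beta G^{p-1}.
\]
Suppose that \textsc{ukl} fails. Then there are $\zeta_\nu\in\Xi$ with $|\zeta_\nu|=1$, and unit vectors $v_\nu\in E(\zeta_\nu)$, such that $B(\zeta_\nu)v_\nu\to0$. Along a subsequence, $\zeta_\nu\to\zeta$, $v_\nu\to v$ and $E(\zeta_\nu)\to E_\infty$. The space $E_\infty$ has dimension $p$ and is invariant under $G(\zeta)$, and the eigenvalues of $G(\zeta)$ on it correspond to points of $\overline S$.

The space $E_\infty\cap\Ker B(\zeta)$ contains $v$. By the Cayley--Hamilton theorem on $E_\infty$, it is invariant under $G(\zeta)$. It therefore contains an eigenvector $e$, and $s\cdot e=\beta\cdot e=0$. This is a zero of $s$ on $\overline S$, a contradiction.

Finally, the discriminant of $F$ is a polynomial in the entries of $A_0$ and $A_1$. It is not identically zero, since smooth plane curves have determinantal representations. So $\calC$ is smooth on an open dense set of systems.
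\end{proof}

\subsection{Non-existence in bounded order}
Here we choose $\calL$ close to a line bundle that has a base point at a growing mode.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $a=l+4$ and $n=2a$. Let $F$ be a small real perturbation of
\[
\prod_{j=1}^a\Bigl(\bigl(\tau-(a-\tfrac12)\xi\bigr)^2-j^2(\xi^2+\eta^2)\Bigr),
\]
monic in $\tau$, such that $\calC$ is smooth. Any real system with characteristic polynomial $F$ is strictly hyperbolic and has $p=1$. The set
\[
S=\{[\tau:\xi:1]\in\calC\ |\ \Im\tau<0<\Im\xi\}
\]
is nonempty and open in $\calC$. Fix $q\in S$. Then $q\neq\bar q$.

\medskip
\noindent\textbf{Step 1 -- a base point.}
The line $\eta=0$ cuts out a divisor $H$ consisting of $n$ distinct real points. Let $Z$ be the sum of $q$, $\bar q$ and $a-2$ of these points, and put $D=(a-1)H+Z$. This divisor is real, and $\deg(D-H)=n(n-3)/2=g-1$.

If $K_\calC=(n-3)H$, then $K_\calC-(D+lH)=2H-Z$. The union of the line $\eta=0$ with a line that passes through $\bar q$ but not through $q$ is a conic containing $Z-q$ but not $q$. Hence $h^0(2H-Z+q)=h^0(2H-Z)+1$. By the Riemann--Roch theorem,
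\[
h^0(D+lH-q)=h^0(D+lH).
\]
In other words, every effective divisor linearly equivalent to $D+lH$ contains $q$.

\medskip
\noindent\textbf{Step 2 -- the system.}
Fix a real point $o\in\calC$. The map
\[
\calC^g\to\Pic^{g-1}\calC,\qquad(o_1,\dots,o_g)\mapsto D-H+\sum_i(o_i-o),
\]
is surjective. So the preimage of the theta divisor is a proper analytic subset of $\calC^g$, and it contains no nonempty open subset of $\calC(\R)^g$. Letting real points $o_i$ tend to $o$, we obtain real divisors $D_\nu$ with $h^0(D_\nu-H)=0$ whose classes converge to that of $D$.

We claim that, for large $\nu$, every nonzero section of $\calO(D_\nu+lH)$ has a zero in $S$. Otherwise, along a subsequence, there would be effective divisors equivalent to $D_\nu+lH$ and supported in the compact set $\calC\setminus S$. A limit of these divisors is effective, equivalent to $D+lH$, and does not contain $q$. This contradicts Step 1.

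We fix such a $\nu$ and let $L$ be the real system with $\calL=\calO(D_\nu)$.

\medskip
\noindent\textbf{Step 3 -- growing modes.}
Let $B$ be a nonzero row of degree $j\le l$, and let $B_j$ be its homogeneous part of degree $j$. The section of $\calL(l)$ defined by $\tau^{l-j}B_j$ is nonzero, because the eigenvectors of $G(\zeta)$ span $\C^n$ for generic $\zeta$. By Step 2 it vanishes at some point $[\tau_0:\xi_0:1]\in S$.

Let $e(\tau)$ be a holomorphic generator of $E(\tau,1)$ near $\tau_0$. Since $\tau_0\neq0$ and $\calC$ is irreducible, the function $B_j(\tau,1)\,e(\tau)$ has an isolated zero at $\tau_0$. It is the locally uniform limit of $\lambda^{-j}B(\lambda\tau,\lambda)\,e(\tau)$ as $\lambda\to+\infty$. By Hurwitz's theorem, the latter function has a zero $\tau_\lambda\to\tau_0$. If $\xi_\lambda$ is the eigenvalue of $G(\tau_\lambda,1)$ with positive imaginary part, then
\[
U=e^{\ii\lambda(\tau_\lambda t+\xi_\lambda x+y)}e(\tau_\lambda)
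\]
is the required solution.
\end{proof}

\end{document}
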